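\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\mathcal{A}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\join}{\mathrel{\downarrow}}
\DeclareMathOperator{\Distr}{Distr}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title{Confluence Reduction with\\ Probabilistic Silent Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
This paper extends confluence reduction for probabilistic automata from silent transitions with a single target state to arbitrary silent transitions. We prove that every countable automaton has a greatest confluent set. Confluence is sound for distribution-based branching bisimilarity, and complete for all branching bisimulations whose pairs can be joined by silent steps. A second greatest set preserves state-based branching bisimilarity and contains every transition that is confluent in the sense of Timmer, Stoelinga and van de Pol. For finite automata, both sets and their reduced automata are computable in polynomial time, whereas detection is NP-complete for the original notion of weak confluence. An example shows an exponential gain over every reduction that preserves state-based branching bisimilarity.
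\end{abstract}

\section{Introduction}
Many states of a concurrent probabilistic system only record the order in which its components take unobservable steps. Confluence reduction removes such states by finding $\tau$-transitions that commute with all other behaviour and executing them first. In randomised protocols, however, some of the most important unobservable steps are coin tosses, and existing notions of confluence exclude these.

In this paper we remove that restriction. The resulting theory is more general, and it is also better behaved: it has a canonical best reduction, which can be found efficiently.

\medskip\noindent\textit{The deterministic case.}
Timmer, Stoelinga and van de Pol~\cite{TSP11} carried confluence reduction from labelled transition systems~\cite{GS96,BP02} over to probabilistic automata (PAs). Their main theorem says that weakly confluent transitions connect branching probabilistically bisimilar states. It assumes that each of these transitions has a single target state, and that joinability is transitive. Their reduction to representative states uses a stronger notion than weak confluence, and they leave efficient detection of all but their strongest notion open. Later versions add state labels~\cite{HT14}, detection during simulation~\cite{HT15}, and Markovian rates and divergence~\cite{TKPS16}. The last of these also observes that the original notion is not closed under unions, and restores closure by fixing a classification of the transitions in advance. All of them keep the restriction to single targets.

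\medskip\noindent\textit{The general case.}
We drop both assumptions and obtain the following results.
\begin{itemize}
\item In every countable PA there is a greatest weakly confluent set. Its joinability relation is an equivalence, and it is exactly the largest branching distribution bisimulation whose pairs can be joined silently (Theorem~\ref{thm:main}). No termination or finite-branching assumption is needed.
\item An example in~\cite{TSP11} shows that state-based bisimilarity cannot be preserved in this generality. It is preserved by the \emph{pointwise} confluent sets, which include all confluent sets of~\cite{TSP11} and again have a greatest member (Theorem~\ref{thm:point}).
\item Reduction to representatives is valid for weak confluence (Theorem~\ref{thm:rep}). For finite PAs, the greatest set gives the fewest states among all sound ways of replacing states by their silent derivatives (Theorem~\ref{thm:opt}).
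\item Both greatest sets are computable in polynomial time (Theorem~\ref{thm:poly}). The two detection problems left open in~\cite{TSP11} are NP-complete (Theorem~\ref{thm:np}).
\end{itemize}
A strong variant can be detected symbolically and applied on-the-fly, even to infinite PAs.

\medskip\noindent\textit{Related work.}
For labelled transition systems, Groote and Sellink~\cite{GS96} relate confluence to inertness, and confluent sets are computed in~\cite{GP00,MW12}. Partial-order reduction can give priority to a probabilistic step if only linear-time properties are to be preserved~\cite{BGC04,DN04}, but its branching-time version does not allow this~\cite{BDG06}.

Weak bisimulation on distributions is due to Eisentraut, Hermanns and Zhang~\cite{EHZ10}. We use the branching version of van Glabbeek, Groote and de Vink~\cite{GGV19}. Schuster and Siegle~\cite{SS14} replace vanishing states by distributions in an exponential-time decision procedure for the weak version. Confluence on distributions, without observable actions, is studied in probabilistic rewriting~\cite{DM18}. The first test of our algorithm resembles the well-specified check for stochastic nets~\cite{DS99}.

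The central step of our main proof is a cancellation law. A law of this kind was proved by compactness in~\cite{GGV23}, for branching bisimilarity of recursion-free processes. Compactness is not available here, and we adapt the filling scheme for Markov chains~\cite{Ros71} instead.

\section{Preliminaries}
\subsection{Measures and probabilistic automata}
A \emph{measure} on a countable set $S$ is a function $\mu\colon S\to[0,\infty)$ of finite mass $|\mu|=\sum_s\mu(s)$. Its support is $\spt(\mu)$. The measures of mass $1$ form $\Distr(S)$, and $\one{s}$ is the \emph{deterministic} distribution at $s$. Sums of measures are always countable and of finite total mass. A bounded function $F$ on $S$, with numbers or distributions as values, is extended by $F(\mu)=\sum_s\mu(s)F(s)$. For an equivalence $E$ on $S$, we write $\mu\equiv_E\nu$ if $\mu$ and $\nu$ give each class the same mass.

\begin{definition}[Probabilistic automata]
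A PA is a tuple $\pa=\langle S,\mu^0,L,\Delta\rangle$ with countable sets $S$ of states, $L\ni\tau$ of actions and $\Delta\subseteq S\times L\times\Distr(S)$ of transitions, and with an initial distribution $\mu^0$. We write $s\step{a}\mu$ for $(s,a,\mu)\in\Delta$. The PA is \emph{finite} if $S$ and $\Delta$ are.
\end{definition}

We write $\mu\step{a}\nu$ if $\mu=\sum_kp_k\one{s_k}$ and $\nu=\sum_kp_k\gamma_k$ for some weights $p_k>0$ and transitions $s_k\step{a}\gamma_k$. The $s_k$ need not be distinct. The relation $\step{\bar a}$ is defined in the same way, except that for $a=\tau$ any $s_k$ may instead \emph{idle}, with $\gamma_k=\one{s_k}$. For a set $c$ of $\tau$-transitions, $\mu\to_c\nu$ is a $\bar\tau$-step all of whose transitions are in $c$. The \emph{graph} of $c$ has an edge from $s$ to $t$ if $t\in\spt(\gamma)$ for some $(s,\tau,\gamma)\in c$. A \emph{TSCC} of $c$ is a terminal strongly connected component of this graph.

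\subsection{Silent derivations}
All our relations between measures relate only measures of equal mass.

\begin{definition}[Closed relations and derivations]
A relation $P$ between measures is \emph{linear} if $\mu_k\mathrel P\nu_k$ and $p_k\ge0$ imply $(\sum_kp_k\mu_k)\mathrel P(\sum_kp_k\nu_k)$. It is \emph{decomposable} if $(\sum_k\mu_k)\mathrel P\nu$ implies $\nu=\sum_k\nu_k$ with $\mu_k\mathrel P\nu_k$. We write $\mu\mathrel{P^\infty}\nu$ if there are measures $\mu_n,\nu_n$ $(n\ge0)$ with
\[
\mu_0=\mu,\qquad \mu_n\mathrel P(\mu_{n+1}+\nu_n),\qquad |\mu_n|\to0,\qquad \nu=\textstyle\sum_n\nu_n .
\]
A linear relation $P$ is \emph{closed} if $P^\infty\subseteq P$. The \emph{derivation} relation $\Rightarrow_c$ is $(\to_c)^\infty$. We omit $c$ if it consists of all $\tau$-transitions. Finally, $\mu\join_c\nu$ means that $\mu\Rightarrow_c\rho$ and $\nu\Rightarrow_c\rho$ for some $\rho$.
\end{definition}

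Derivations are the weak derivatives of~\cite{DGHM09} that lose no mass. They describe schedulers that use only transitions from $c$ and stop with probability $1$. Closed relations are transitive, and compositions of linear decomposable relations are linear and decomposable. We use the following standard facts throughout. All proofs are in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
The relations $\step{a}$, $\step{\bar a}$ and $\Rightarrow_c$ are linear and decomposable. Moreover, $\Rightarrow_c$ is the smallest reflexive closed relation that contains $(\one{s},\gamma)$ for all $(s,\tau,\gamma)\in c$.
\end{lemma}

\section{Branching bisimulation on states and distributions}
We need two notions of bisimulation. The first, due to Segala and Lynch~\cite{SL95}, is the one considered in~\cite{TSP11}.

\begin{definition}[Branching probabilistic bisimulation]
An equivalence $E$ on $S$ is a \emph{branching probabilistic bisimulation} if, whenever $s\mathrel Et$ and $s\step{a}\mu$, some scheduler started in $t$ stops with probability $1$ in a distribution $\nu\equiv_E\mu$, and each of its completed paths consists of $\tau$-steps within the class of $t$ followed by one $a$-step. The last step may be omitted on any path if $a=\tau$.
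\end{definition}

The second is that of~\cite{GGV19}, here with countable combinations and with derivations of unbounded length.

\begin{definition}[Branching distribution bisimulation]
A symmetric relation $R$ on $\Distr(S)$ is a \emph{branching distribution bisimulation} if for all $\mu\mathrel R\nu$:
\begin{description}
\item[(B1)] if $\mu\step{a}\mu'$, then $\nu\Rightarrow\bar\nu\step{\bar a}\nu'$ with $\mu\mathrel R\bar\nu$ and $\mu'\mathrel R\nu'$;
\item[(B2)] if $\mu=\sum_ip_i\mu_i$ with $p_i>0$ and $\mu_i\in\Distr(S)$, then $\nu\Rightarrow\bar\nu=\sum_ip_i\nu_i$ with $\mu\mathrel R\bar\nu$ and $\mu_i\mathrel R\nu_i$ for all $i$.
\end{description}
It is \emph{joinable} if for all $\mu\mathrel R\nu$ there is a $\rho$ with $\mu\Rightarrow\rho$, $\nu\Rightarrow\rho$ and $\mu\mathrel R\rho$.
\end{definition}

We write $\pa\approx_{\rm d}\pa'$ if a branching distribution bisimulation on the disjoint union relates the initial distributions. We write $\pa\approx_{\rm s}\pa'$ if $\equiv_E$ relates them for some branching probabilistic bisimulation $E$. Conditions (B1) and (B2) provide probabilistic forward simulations in both directions. Hence $\approx_{\rm d}$ preserves trace distributions in every parallel context~\cite{LSV07}.

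\section{Confluence for arbitrary silent transitions}
We first recall the notions called weak probabilistic confluence and probabilistic confluence in~\cite{TSP11}. We mark them with a D, for deterministic.

\begin{definition}[D-confluence~\cite{TSP11}]
Let $c$ be a set of $\tau$-transitions with deterministic targets, and let $s\mathrel Jt$ if $c$-paths lead from $s$ and $t$ to a common state. Then $c$ is \emph{weakly D-confluent} if $J$ is an equivalence and the following holds. For each $c$-path from $s$ to $t$ and each $s\step{a}\mu$, there is a $c$-path from $t$ to some $t'$ such that either $t'$ has a transition $t'\step{a}\nu$ with $\mu\equiv_J\nu$, or $a=\tau$ and $\mu\equiv_J\one{t'}$. If $t'=t$ is always possible, $c$ is \emph{D-confluent}.
\end{definition}

Our definitions close the same diagrams with distributions instead of states.

\begin{definition}[Weak and strong confluence]
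Let $c$ be any set of $\tau$-transitions.
\begin{itemize}
\item $c$ is \emph{weakly confluent} if $\one{s}\Rightarrow_c\gamma$ and $s\step{a}\mu$ imply $\gamma\Rightarrow_c\step{\bar a}\nu$ for some $\nu$ with $\mu\join_c\nu$.
\item $c$ is \emph{strongly confluent} if $(s,\tau,\gamma)\in c$ and $s\step{a}\mu$ imply $\gamma\step{\bar a}\nu$ for some $\nu$ with $\mu\Rightarrow_c\nu$.
\item $c$ is \emph{pointwise} if $\one{s}\join_c\one{t}$ for each edge $(s,t)$ of its graph.
\end{itemize}
We write $c^*$ for the union of all weakly confluent sets, and $c^\circ$ for the union of all pointwise weakly confluent sets.
\end{definition}

\begin{proposition}\label{prop:impl}
Strongly confluent sets are weakly confluent. Weakly D-confluent sets are pointwise and weakly confluent.
\end{proposition}

\begin{example}
The following system is taken from~\cite{TSP11}. Two players each toss a fair coin, in either order. The first toss is labelled $\tau$ and the second is labelled $a$. A state records for each player whether the result is H, T, or still unknown (X), and the four final states are distinguishable. Giving priority to the first toss does not preserve $\approx_{\rm s}$, which is why~\cite{TSP11} excludes such transitions.

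The three $\tau$-transitions do form a strongly confluent set. Indeed, from XX the two tosses lead to $\frac12\one{\rm HX}+\frac12\one{\rm TX}$ and $\frac12\one{\rm XH}+\frac12\one{\rm XT}$. In both cases the remaining toss gives the uniform distribution on the final states. \qed
\end{example}

We can now state the main theorem. Part (a) is soundness and part (c) is its converse.

\begin{theorem}\label{thm:main}
The following hold in every PA.
\begin{enumerate}
\item[(a)] If $c$ is weakly confluent, then $\join_c$ is a joinable branching distribution bisimulation.
\item[(b)] The set $c^*$ is weakly confluent, and $\join_{c^*}$ is an equivalence relation.
\item[(c)] Every joinable branching distribution bisimulation is contained in $\join_{c^*}$.
\item[(d)] If $\mu\Rightarrow\nu$ and $\mu\join_{c^*}\nu$, then $\mu\Rightarrow_{c^*}\nu$.
\end{enumerate}
\end{theorem}

The difficulty in (b) is that a step from one confluent set may be mimicked, across a second one, by transitions that belong to neither. The mimicking step leaves a distribution unchanged up to equivalence, but we must show this for each of its transitions separately. That is the purpose of the cancellation law.

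For pointwise sets we obtain the conclusion of~\cite{TSP11} under weaker hypotheses.

\begin{theorem}\label{thm:point}
In every PA, $c^\circ$ is pointwise and weakly confluent. The relation $E=\{(s,t)\mid\one{s}\join_{c^\circ}\one{t}\}$ is a branching probabilistic bisimulation, and $\join_{c^\circ}$ equals $\equiv_E$.
\end{theorem}

\begin{example}\label{ex:choice}
Consider the states $x,T,T',F,F'$ with transitions
\begin{gather*}
x\step{\tau}\one{T},\qquad x\step{\tau}\one{F},\qquad T'\step{\tau}\one{T},\qquad F'\step{\tau}\one{F},\\
T\step{\tau}\tfrac12\one{F}+\tfrac12\one{F'},\qquad F\step{\tau}\tfrac12\one{T}+\tfrac12\one{T'}.
\end{gather*}
The transitions of $T'$ and $F'$, together with either transition of $x$, form a D-confluent set. No weakly D-confluent set contains both transitions of $x$, because deterministic steps cannot join $T$ and $F$. So there is no greatest such set. With all six transitions, every distribution derives $\one{T}$, and hence $c^\circ$ contains them all. \qed
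\end{example}

\section{State space reduction using confluence}
Representation maps~\cite{BP02,TSP11} replace each state by a representative. We let them replace it by a distribution over representatives.

\begin{definition}[Retractions and representation maps]
A \emph{retraction} is a map $\phi\colon S\to\Distr(S)$ such that, for all $s$, we have $\one{s}\Rightarrow\phi(s)$ and $\phi(r)=\one{r}$ for each $r\in\spt(\phi(s))$. The states $r$ with $\phi(r)=\one{r}$ are its \emph{representatives}. It is a \emph{representation map} for $c$ if
\begin{itemize}
\item $\one{s}\Rightarrow_c\phi(s)$ for all $s\in S$, and
\item $\phi(s)=\phi(\gamma)$ for all $(s,\tau,\gamma)\in c$.
\end{itemize}
In that case, the PA $\pa/\phi$ has the representatives as states and $\phi(\mu^0)$ as initial distribution. It has a transition $r\step{a}\phi(\mu)$ for every transition $t\step{a}\mu$ of $\pa$ such that $t$ is reachable from $r$ in the graph of $c$.
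\end{definition}

Weak confluence is enough for this reduction to be correct.

\begin{theorem}\label{thm:rep}
Let $\phi$ be a representation map for a weakly confluent set $c$. Then $\pa/\phi\approx_{\rm d}\pa$. If $c$ is pointwise, then also $\pa/\phi\approx_{\rm s}\pa$.
\end{theorem}

Call a retraction $\psi$ \emph{sound} if its kernel $\{(\mu,\nu)\mid\psi(\mu)=\psi(\nu)\}$ is a branching distribution bisimulation. This notion makes no reference to confluence. It covers all maps in Theorem~\ref{thm:rep}, since their kernel is $\join_c$.

\begin{theorem}\label{thm:opt}
Every sound retraction $\psi$ satisfies $\one{s}\Rightarrow_{c^*}\psi(s)$ for all $s$. If $\pa$ is finite, then $c^*$ and $c^\circ$ have representation maps $\phi^*$ and $\phi^\circ$, whose representatives are one state from each TSCC. No sound retraction has fewer representatives than $\phi^*$.
\end{theorem}

\begin{remark}\label{rem:div}
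In a finite PA, divergence can be preserved by the usual marking. Call $s$ \emph{recurrent} if $s\step{\tau}\gamma\Rightarrow\one{s}$ for some $\gamma$. Let $\pa^\uparrow$ be $\pa$ with a self-loop, labelled by a fresh observable action, on every recurrent state. If $\phi$ is a representation map for a weakly confluent set of $\pa^\uparrow$, then $\pa^\uparrow/\phi=(\pa/\phi)^\uparrow$. So Theorem~\ref{thm:rep} applies to the two marked automata.
\end{remark}

An infinite PA need not have a representation map, as an infinite chain of $\tau$-steps shows. With strong confluence none is needed: a generator may follow confluent transitions as far as it likes and stop anywhere.

\begin{theorem}\label{thm:fly}
Let $c$ be strongly confluent, and let $\psi\colon S\to\Distr(S)$ satisfy $\one{s}\Rightarrow_c\psi(s)$ for all $s$. Let $\pa_\psi$ be obtained from $\pa$ by replacing $\mu^0$ by $\psi(\mu^0)$ and each transition $s\step{a}\mu$ by $s\step{a}\psi(\mu)$. Then $\pa_\psi\approx_{\rm d}\pa$.
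\end{theorem}

\section{Detection of confluence}
We first consider finite PAs that are given explicitly, with rational probabilities written in binary.

\begin{theorem}\label{thm:poly}
The sets $c^*$ and $c^\circ$ and the automata $\pa/\phi^*$ and $\pa/\phi^\circ$ can be computed in polynomial time.
\end{theorem}

The algorithm starts with all $\tau$-transitions. While the current set is too large, it finds an optimal stopping problem whose value is preserved by all confluent transitions but decreased by some current one. It then discards the transitions that decrease the value.

D-confluence, in contrast, forces choices like the one in Example~\ref{ex:choice}, and these choices can encode truth assignments.

\begin{theorem}\label{thm:np}
It is NP-complete to decide whether a given transition of a finite PA belongs to some weakly D-confluent set. The same holds for D-confluent sets.
\end{theorem}

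By Proposition~\ref{prop:impl} and Theorems~\ref{thm:rep} and~\ref{thm:poly}, these hard problems can be bypassed. The set $c^\circ$ contains all such transitions at once and preserves the same equivalence.

Strong confluence can also be detected symbolically, in the linear format of~\cite{KPST10}. There a state is a vector $g$, and a specification is a list of summands. For each value $d_j$ of its local variables that satisfies its guard $b_j(g)$, summand $j$ performs action $a_j(g)$, draws $e_j$ with probability $f_j(g,e_j)$ and moves to $n_j(g,e_j)$. We suppress the argument $d_j$ of these four functions. The next condition extends the commutation formula of~\cite{TSP11} to probabilistic summands.

\begin{proposition}\label{prop:symb}
Let $i$ be a summand whose action is always $\tau$. Suppose that for all $j,g,d_i,d_j$ with $b_i(g)\wedge b_j(g)$, either $(i,d_i)=(j,d_j)$, or all $e_i,e_j$ satisfy
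\begin{gather*}
b_j(g')\ \wedge\ b_i(g'')\ \wedge\ a_j(g')=a_j(g)\ \wedge\ n_j(g',e_j)=n_i(g'',e_i)\\
{}\wedge\ f_i(g,e_i)\,f_j(g',e_j)=f_j(g,e_j)\,f_i(g'',e_i),
\end{gather*}
where $g'=n_i(g,e_i)$ and $g''=n_j(g,e_j)$. Then the transitions generated by $i$ form a strongly confluent set.
\end{proposition}

Unions of strongly confluent sets are strongly confluent by definition, so all such summands can be used together in Theorem~\ref{thm:fly}.

\section{Case study}
We illustrate the gain on a protocol that produces a shared random bit. Each of $n\ge1$ processes silently tosses a coin and adds the result, modulo $2$, to a shared bit that is initially $0$. When all have finished, the bit is announced. Process $i$ tosses $1$ with probability $\frac12(1-1/q_i)$, where $q_i$ is the $i$-th prime.

A state $(U,b)$ consists of the set $U$ of unfinished processes and the bit $b$. The state $(\emptyset,b)$ has a self-loop labelled $\mathit{out}_b$. There are $2^{n+1}-1$ reachable states. From $(U,b)$, the maximal probability of announcing $0$ is
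\[
\tfrac12\Bigl(1+(-1)^b\prod_{i\in U}\frac1{q_i}\Bigr).
\]
These numbers are pairwise distinct, and they are invariant under branching probabilistic bisimulation~\cite{SL95}. Every reachable state needs a bisimilar counterpart in an equivalent PA. So every PA that is $\approx_{\rm s}$-equivalent to this one has at least $2^{n+1}-1$ states.

The tosses commute, so all $\tau$-transitions together are strongly confluent. Therefore $\pa/\phi^*$ has only the two states $(\emptyset,0)$ and $(\emptyset,1)$.

\section{Conclusions}
Confluence reduction needs neither deterministic targets nor an assumption that joinability is transitive. Without these restrictions, every countable PA has a greatest confluent set, which is characterised by joinable bisimulations and is computable in polynomial time in the finite case.

Joinability cannot be omitted from the characterisation. If a state has only two $\tau$-transitions, to different deadlock states, then both are inert but neither is confluent. Our polynomial bound refers to the explicit automaton, and we have not considered Markovian rates or evaluated an implementation.

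\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:basic}, and a tiling lemma}
\begin{proof}
The step relations are linear by definition. Suppose a step uses $s_k$ and $\gamma_k$ with weight $p_k$, and its source is $\mu=\sum_i\mu_i$. The weights $p_k\mu_i(s_k)/\mu(s_k)$ then give a step from $\mu_i$, and the targets of these steps have the right sum.

A \emph{$c$-run} is a random process on $S$ that repeatedly idles or takes a transition of $c$, and stops after finitely many steps with probability $1$. Its decisions may depend on the past and on auxiliary random choices. For distributions, $\mu\Rightarrow_c\nu$ holds exactly when some $c$-run starts with law $\mu$ and ends with law $\nu$. Given a run, which we may let idle once first, take for $\mu_n$ its law at time $n$ restricted to the event that it continues. Take for $\nu_n$ its law at time $n+1$ restricted to the event that it stops then. Conversely, given a derivation, choose the step at time $n$ according to the weights of $\mu_n\to_c\mu_{n+1}+\nu_n$. In the resulting state $t$, stop with probability $\nu_n(t)/(\mu_{n+1}(t)+\nu_n(t))$.

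Scaling and mixing runs gives linearity. Conditioning on the first state writes $\nu=\sum_s\mu(s)\gamma_s$ with $\one{s}\Rightarrow_c\gamma_s$, which gives decomposability. For closedness, let $\mu_n\Rightarrow_c\mu_{n+1}+\nu_n$ with $|\mu_0|=1$ and $|\mu_n|\to0$. Concatenate the corresponding runs, each conditioned on the state in which it is entered, and apply the stopping rule above after each. Run $n$ is entered with probability $|\mu_n|$. So the result is a $c$-run, and it ends with law $\sum_n\nu_n$.

Finally, a reflexive closed relation that contains the transitions of $c$ contains $\to_c$, and hence $\Rightarrow_c$. \qed
\end{proof}

The next lemma extends the usual tiling of commutation diagrams to infinite derivations. Let $B$ be a linear decomposable relation from measures on $S$ to measures on a countable set $S'$. Let $Q$ be a reflexive closed relation between measures on $S'$. A pair $(\mu,\mu')$ of equal mass is \emph{$(B,Q)$-good} if, whenever $\mu\mathrel B\xi$, there is a $\xi'$ with $\mu'\mathrel B\xi'$ and $\xi\mathrel Q\xi'$.

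\begin{lemma}\label{lem:tile}
The $(B,Q)$-good pairs form a reflexive closed relation.
\end{lemma}
\begin{proof}
Reflexivity is clear. For linearity, decompose $\xi$, treat the summands separately and add the results.

Let all pairs $(\mu_n,\mu_{n+1}+\nu_n)$ be good, with $|\mu_n|\to0$, and let $\mu_0\mathrel B\xi_0$. Given $\mu_n\mathrel B\xi_n$, goodness and decomposability provide $\xi_{n+1}$ and $\eta_n$ with
\[
\xi_n\mathrel Q(\xi_{n+1}+\eta_n),\qquad \mu_{n+1}\mathrel B\xi_{n+1},\qquad \nu_n\mathrel B\eta_n.
\]
As $|\xi_n|=|\mu_n|\to0$, we get $\xi_0\mathrel Q\sum_n\eta_n$. By linearity, $(\sum_n\nu_n)\mathrel B(\sum_n\eta_n)$. \qed
\end{proof}

Two sets $c,d$ of $\tau$-transitions \emph{commute} if $\mu\Rightarrow_c\mu'$ and $\mu\Rightarrow_d\gamma$ imply $\gamma\Rightarrow_c\rho$ and $\mu'\Rightarrow_d\rho$ for some $\rho$. By Lemmas~\ref{lem:basic} and~\ref{lem:tile}, with $B={\Rightarrow_d}$ and $Q={\Rightarrow_c}$, it suffices to check this when $\mu\Rightarrow_c\mu'$ is a single transition. Symmetrically, it suffices to check single transitions of $d$. In particular, every weakly confluent set commutes with the set of all $\tau$-transitions.

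\subsection{Proof of Proposition~\ref{prop:impl}}
\begin{proof}
Let $c$ be strongly confluent and $(s,\tau,\gamma)\in c$. The pair $(\one{s},\gamma)$ is $(\step{\bar a},\Rightarrow_c)$-good: transitions of $s$ are covered by the definition, idling is answered by idling, and combinations follow by linearity. Lemma~\ref{lem:tile} therefore gives
\begin{equation}\label{eq:strong}
\mu\Rightarrow_c\gamma\text{ and }\mu\step{\bar a}\mu'\quad\text{imply}\quad\gamma\step{\bar a}\nu\text{ with }\mu'\Rightarrow_c\nu,
\end{equation}
and weak confluence follows.

Let $c$ be weakly D-confluent. It is pointwise because its targets are deterministic. Also, $\mu\equiv_J\nu$ implies $\mu\join_c\nu$: couple $\mu$ and $\nu$ within each class and use the linearity of $\join_c$. Now let $\one{s}\Rightarrow_c\gamma$ and $s\step{a}\mu$. Each $t\in\spt(\gamma)$ is the end of a $c$-path from $s$, so $\one{t}\Rightarrow_c\step{\bar a}\nu_t$ with $\mu\join_c\nu_t$. Take $\nu=\sum_t\gamma(t)\nu_t$. \qed
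\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
For a weakly confluent $c$, decomposability and linearity give
\begin{equation}\label{eq:weak}
\mu\Rightarrow_c\gamma\text{ and }\mu\step{\bar a}\mu'\quad\text{imply}\quad\gamma\Rightarrow_c\step{\bar a}\nu\text{ with }\mu'\join_c\nu,
\end{equation}
where idling is again answered by idling.

For (a), let $\mu\Rightarrow_c\rho$ and $\nu\Rightarrow_c\rho$. If $\mu\step{a}\mu'$, then \eqref{eq:weak} gives $\rho\Rightarrow_c\bar\nu\step{\bar a}\nu'$ with $\mu'\join_c\nu'$. Both $\mu$ and $\nu$ derive $\bar\nu$ within $c$, so (B1) holds. Decomposing $\mu\Rightarrow_c\rho$ gives (B2) with $\bar\nu=\rho$. The same $\rho$ shows joinability.

For the other parts, let $R$ be the union of all joinable branching distribution bisimulations. It is itself one, and it contains the identity. We extend it to measures by scaling. We will construct a weakly confluent set $c$ with ${\join_c}=R$.

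\medskip\noindent\emph{Step 1: $R$ is linear and matches derivations.}
Consider the pairs $(\sum_k\mu_k,\sum_k\nu_k)$ with $\mu_k\mathrel R\nu_k$. They satisfy (B1) and joinability summand by summand. For (B2), let $\mu=\sum_k\mu_k=\sum_i\alpha_i$. Use the common refinement $\mu_{ki}(s)=\mu_k(s)\alpha_i(s)/\mu(s)$, with $0/0=0$. Apply (B2) to each $\mu_k=\sum_i\mu_{ki}$ and sum over $k$. These pairs thus form a joinable branching distribution bisimulation, so $R$ is linear.

It follows that (B1) also holds for steps $\mu\step{\bar\tau}\mu'$: split off the idling part with (B2), apply (B1) to the rest, and add. Moreover,
\begin{equation}\label{eq:match}
\mu\mathrel R\nu\text{ and }\mu\Rightarrow\sigma\quad\text{imply}\quad\nu\Rightarrow\sigma'\text{ with }\sigma\mathrel R\sigma'.
\end{equation}
Indeed, let the derivation have stages $\mu_n\step{\bar\tau}\mu_{n+1}+\sigma_n$, and put $\nu_0=\nu$. From $\mu_n\mathrel R\nu_n$, conditions (B1) and (B2) give $\nu_n\Rightarrow\nu_{n+1}+\sigma'_n$ with $\mu_{n+1}\mathrel R\nu_{n+1}$ and $\sigma_n\mathrel R\sigma_n'$. Take $\sigma'=\sum_n\sigma'_n$.

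\medskip\noindent\emph{Step 2: a preorder.}
Let $\leadsto$ be the smallest closed relation containing $R\cap{\Rightarrow}$. It is reflexive and contained in $\Rightarrow$. We claim that
\begin{equation}\label{eq:split}
\mu\leadsto\gamma\text{ and }\mu\Rightarrow\alpha_1+\alpha_2\quad\text{imply}\quad\gamma\Rightarrow\beta_1+\beta_2\text{ with }\alpha_i\leadsto\beta_i\ (i=1,2).
\end{equation}
Regard $(\alpha_1,\alpha_2)$ as a measure on $S\times\{1,2\}$. Let $\mu\mathrel B(\alpha_1,\alpha_2)$ mean $\mu\Rightarrow\alpha_1+\alpha_2$, and let $Q$ be $\leadsto$ in each component. Then $B$ is linear and, by common refinement, decomposable, while $Q$ is reflexive and closed. By Lemma~\ref{lem:tile}, it suffices to prove the conclusion of \eqref{eq:split} when $\mu\mathrel R\gamma$. In that case \eqref{eq:match} and (B2) give $\gamma\Rightarrow\gamma_1+\gamma_2$ with $\alpha_i\mathrel R\gamma_i$. Joinability gives $\gamma_i\Rightarrow\beta_i$ with $(\alpha_i,\beta_i)\in R\cap{\Rightarrow}$, as required.

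Define $\mu\succeq\nu$ if $\mu\Rightarrow\rho$ and $\nu\leadsto\rho$ for some $\rho$. This relation is linear. It contains $\Rightarrow$ and the inverse of $\leadsto$, and it contains $R$ by symmetry and joinability. It is transitive by \eqref{eq:split} with $\alpha_2=0$.

\medskip\noindent\emph{Step 3: cancellation.}
We show that
\begin{equation}\label{eq:cancel}
\mu_0+\lambda_0\succeq\nu_0+\lambda_0\quad\text{implies}\quad\mu_0\succeq\nu_0.
\end{equation}
Suppose that $\mu_n+\lambda_n\succeq\nu_n+\lambda_n$, with witness $\rho$. By \eqref{eq:split}, $\rho\Rightarrow\nu'+\lambda''$ with $\nu_n\leadsto\nu'$ and $\lambda_n\leadsto\lambda''$. Decomposing $\mu_n+\lambda_n\Rightarrow\nu'+\lambda''$ gives
\[
\mu_n\Rightarrow\mu',\qquad\lambda_n\Rightarrow\lambda',\qquad\mu'+\lambda'=\nu'+\lambda''.
\]
Let $\rho_n$ be the pointwise minimum of $\mu'$ and $\nu'$, and put
\[
\mu_{n+1}=\mu'-\rho_n,\qquad\nu_{n+1}=\nu'-\rho_n,\qquad\lambda_{n+1}=\lambda''-\mu_{n+1}=\lambda'-\nu_{n+1}.
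\]
At each state one of $\mu_{n+1}$ and $\nu_{n+1}$ vanishes, so $\lambda_{n+1}\ge0$. Furthermore,
\[
\mu_{n+1}+\lambda_{n+1}=\lambda''\succeq\lambda_n\succeq\lambda'=\nu_{n+1}+\lambda_{n+1},
\]
so the construction can be repeated. Since $|\lambda_n|=|\lambda_{n+1}|+|\mu_{n+1}|$, the masses $|\mu_n|=|\nu_n|$ are summable and tend to $0$. We have $\mu_n\Rightarrow\mu_{n+1}+\rho_n$ and $\nu_n\leadsto\nu_{n+1}+\rho_n$ for all $n$. Both relations are closed, so $\sum_n\rho_n$ witnesses $\mu_0\succeq\nu_0$.

\medskip\noindent\emph{Step 4: the set $c$.}
Let $\mu\sim\nu$ mean $\mu\succeq\nu\succeq\mu$. This is a linear equivalence that contains $R$ and $\leadsto$. It is also closed. To see this, let $\mu_n\sim\mu_{n+1}+\nu_n$ with $|\mu_n|\to0$. By merging consecutive stages we may assume that $\lambda=\sum_{n\ge1}\mu_n$ has finite mass. Summing over $n$ gives $\mu_0+\lambda\sim\lambda+\sum_n\nu_n$, and \eqref{eq:cancel} removes $\lambda$.

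Put $c=\{(s,\tau,\gamma)\in\Delta\mid\one{s}\sim\gamma\}$. We claim that
\begin{equation}\label{eq:face}
\mu\Rightarrow_c\nu\quad\text{if and only if}\quad\mu\Rightarrow\nu\text{ and }\mu\sim\nu.
\end{equation}
From left to right this follows from Lemma~\ref{lem:basic}. Conversely, suppose that some stage of the derivation uses $(s,\tau,\gamma)$ with weight $p>0$. Executing this part of the stage first gives a measure $\lambda$ with $\mu\Rightarrow p\one{s}+\lambda$ and $p\gamma+\lambda\Rightarrow\nu$. Hence
\[
p\gamma+\lambda\succeq\nu\succeq\mu\succeq p\one{s}+\lambda .
\]
By \eqref{eq:cancel}, $\gamma\succeq\one{s}$. As also $\one{s}\Rightarrow\gamma$, the transition is in $c$. This proves \eqref{eq:face}.

If $\mu\sim\nu$, choose $\rho$ with $\mu\Rightarrow\rho$ and $\nu\leadsto\rho$. Then $\rho\sim\nu\sim\mu$, so both derivations lie in $c$ by \eqref{eq:face}. Therefore ${\sim}={\join_c}$.

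\medskip\noindent\emph{Step 5: $c$ is weakly confluent.}
Fix $a$, and let $W$ be the composition $\Rightarrow_c\step{\bar a}$. Let $\mu\mathrel R\gamma$ and $\mu\Rightarrow_c\sigma\step{\bar a}\xi$. Step~1 gives $\gamma\Rightarrow\gamma'\step{\bar a}\xi'$ with $\sigma\mathrel R\gamma'$ and $\xi\mathrel R\xi'$. Since $\gamma\sim\mu\sim\sigma\sim\gamma'$, we have $\gamma\Rightarrow_c\gamma'$ by \eqref{eq:face}. So all pairs in $R$ are $(W,\sim)$-good. By Lemma~\ref{lem:tile}, so are all pairs in $\leadsto$.

Now let $\one{s}\Rightarrow_c\gamma$ and $s\step{a}\mu$. As $\gamma\sim\one{s}$, Step~4 provides $\rho$ with $\gamma\Rightarrow_c\rho$ and $\one{s}\leadsto\rho$. Goodness gives $\rho\mathrel W\nu$ with $\mu\sim\nu$. Thus $\gamma\mathrel W\nu$ and $\mu\join_c\nu$.

\medskip
By (a), ${\join_c}\subseteq R\subseteq{\sim}={\join_c}$. If $(s,\tau,\gamma)$ belongs to any weakly confluent set, then (a) gives $\one{s}\mathrel R\gamma$, so it belongs to $c$. Hence $c=c^*$. This proves (b) and (c), and (d) is \eqref{eq:face}. \qed
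\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}}
\begin{proof}
For now, let $E$ be the equivalence generated by the edges of $c^\circ$. Let $c\supseteq c^\circ$ consist of all transitions $(s,\tau,\gamma)$ with $\spt(\gamma)$ inside the $E$-class of $s$. The relation $\equiv_E$ is a closed equivalence, so it contains $\Rightarrow_c$ and $\join_c$.

Let $d$ be any pointwise weakly confluent set. If $(s,\tau,\mu)\in c$ and $\one{s}\Rightarrow_d\gamma$, then $\gamma\Rightarrow_d\gamma'\step{\bar\tau}\nu\Rightarrow_d\rho$ and $\mu\Rightarrow_d\rho$ for some $\gamma',\nu,\rho$. All these distributions are supported in the class of $s$, so $\gamma\Rightarrow_c\rho$. Thus $c$ commutes with $d$. Each transition of $c^\circ$ lies in such a $d$, so $c$ also commutes with $c^\circ$.

Let $\mu\mathrel P\nu$ if $\mu\Rightarrow_c\rho$ and $\nu\Rightarrow_{c^\circ}\rho$ for some $\rho$. By commutation, $P$ is a linear preorder. It contains $\join_{c^\circ}$, so it relates the ends of each edge of $c^\circ$ in both directions. Hence $\one{s}\mathrel P\one{t}$ whenever $s\mathrel Et$. Coupling within classes gives
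\[
{\equiv_E}\subseteq P\subseteq{\join_c}\subseteq{\equiv_E}.
\]

Let $W$ be $\Rightarrow_c\step{\bar a}$. Take $(s,\tau,\gamma)\in d$, with $d$ as above, and let $\one{s}\Rightarrow_c\sigma\step{\bar a}\xi$. Commutation gives $\gamma\Rightarrow_c\rho$ and $\sigma\Rightarrow_d\rho$. By \eqref{eq:weak} for $d$, we have $\rho\mathrel W\xi'$ with $\xi\equiv_E\xi'$. By Lemma~\ref{lem:tile}, all pairs in $\Rightarrow_{c^\circ}$ are therefore $(W,\equiv_E)$-good.

Now let $\gamma\equiv_E\one{s}$ and $s\step{a}\mu$. From $\gamma\mathrel P\one{s}$ and goodness we obtain $\gamma\mathrel W\nu$ with $\mu\equiv_E\nu$. For $\one{s}\Rightarrow_c\gamma$, this shows that $c$ is weakly confluent. For $\gamma=\one{t}$, it shows that $E$ is a branching probabilistic bisimulation, because $c$-runs stay in one class. Finally, $c$ is pointwise since ${\join_c}={\equiv_E}$. So $c=c^\circ$, and $E$ is the relation in the theorem. \qed
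\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep} and Remark~\ref{rem:div}}
\begin{proof}
The kernel of $\phi$ is a closed equivalence, so it contains $\Rightarrow_c$. Since also $\mu\Rightarrow_c\phi(\mu)$, the kernel equals $\join_c$. An average of distributions equals $\one{r}$ only if each of them does. Hence $\phi(t)=\one{r}$ for every $t$ reachable from a representative $r$ in the graph of $c$. We show two transfer properties.
\begin{description}
\item[(T1)] If $\mu\step{\bar a}\mu'$ in $\pa$, then $\phi(\mu)\step{\bar a}\phi(\mu')$ in $\pa/\phi$.
\item[(T2)] If $\phi(\mu)\step{\bar a}\beta$ in $\pa/\phi$, then $\mu\Rightarrow_c\step{\bar a}\nu$ in $\pa$ with $\phi(\nu)=\beta$.
\end{description}
For (T1), \eqref{eq:weak} gives $\phi(\mu)\Rightarrow_c\gamma\step{\bar a}\nu$ with $\phi(\nu)=\phi(\mu')$. All states in $\spt(\gamma)$ are reachable from representatives. So the last step is mapped by $\phi$ to a step of $\pa/\phi$ from $\phi(\gamma)=\phi(\mu)$.

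For (T2), consider a transition $r\step{a}\phi(\xi)$ that comes from $t\step{a}\xi$. As $\one{t}\Rightarrow_c\one{r}$, weak confluence gives $\one{r}\Rightarrow_c\step{\bar a}\xi'$ with $\phi(\xi')=\phi(\xi)$. Add up these responses and the idling parts, and precede them by $\mu\Rightarrow_c\phi(\mu)$.

Relate each $\mu$ in $\pa$ to $\phi(\mu)$ in $\pa/\phi$, and conversely. Then (T1) and (T2) give (B1). A decomposition of $\mu$ is matched by applying $\phi$ to it. A decomposition of $\phi(\mu)$ is matched by deriving $\phi(\mu)$ in $\pa$ and using the same decomposition. So $\pa/\phi\approx_{\rm d}\pa$.

If $c$ is pointwise, then $\phi$ is constant along edges. Each state reaches a representative, so each $\phi(s)$ is deterministic. Put the state $r$ of $\pa/\phi$ in one class with all states $s$ of $\pa$ that have $\phi(s)=\one{r}$. By (T1), this state $r$ matches every transition of the class. By (T2), every member matches the steps of $r$, and the $c$-runs involved stay in the class. So $\pa/\phi\approx_{\rm s}\pa$.

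For Remark~\ref{rem:div}, let $K$ be the set of states reachable from $r$ in the graph of $c$. Each of them reaches $r$, so $K$ is a TSCC. We must show that $r$ is recurrent in $\pa/\phi$ exactly when some $t\in K$ is recurrent in $\pa$. If $t\step{\tau}\gamma\Rightarrow\one{t}$, then (T1), applied to each stage, gives $r\step{\tau}\phi(\gamma)\Rightarrow\one{r}$ in $\pa/\phi$. Conversely, assume the latter, where the first transition comes from $t\step{\tau}\gamma$ with $t\in K$. By (T2), silent steps of $\pa/\phi$ are derivations of $\pa$. So $\gamma\Rightarrow\phi(\gamma)\Rightarrow\one{r}\Rightarrow\one{t}$ in $\pa$, where the last derivation exists because $K$ is a finite TSCC. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
\begin{proof}
The kernel of a sound retraction $\psi$ is joinable, with $\rho=\psi(\mu)$, and it relates $\one{s}$ to $\psi(s)$. Parts (c) and (d) of Theorem~\ref{thm:main} give $\one{s}\Rightarrow_{c^*}\psi(s)$. In particular, every TSCC of $c^*$ contains a representative of $\psi$.

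Let $\pa$ be finite and let $c$ be any set of $\tau$-transitions. Choose a state $r_K$ in each TSCC $K$ of $c$. Starting in $s$, take transitions of $c$ uniformly at random until a chosen state is reached, which happens with probability $1$. Let $\phi_c(s)$ be the final distribution. Then $\phi_c$ is a retraction with $\one{s}\Rightarrow_c\phi_c(s)$.

If $c$ is $c^*$ or $c^\circ$, then $\join_c$ is transitive, so $\phi_c(s)\join_c\phi_c(\gamma)$ for all $(s,\tau,\gamma)\in c$. Both distributions are supported on the chosen states, and $c$-derivations from there preserve the mass of each TSCC. So they are equal, and $\phi_c$ is a representation map. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fly}}
\begin{proof}
Here $\Rightarrow_c$ and $\join_{c^*}$ always refer to $\pa$. Replacing the transitions in a step by their counterparts in $\pa_\psi$ changes its target by a $c$-derivation. So \eqref{eq:strong} gives the following.
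\begin{quote}
If $\sigma\Rightarrow_c\gamma$ and $\sigma\step{\bar a}\sigma'$ in $\pa$, then $\gamma\step{\bar a}\gamma'$ in $\pa_\psi$ with $\sigma'\Rightarrow_c\gamma'$.
\end{quote}
The same holds with $\Rightarrow$ in place of $\step{\bar a}$. This is Lemma~\ref{lem:tile}, with $B={\Rightarrow_c}$ and with derivation in $\pa_\psi$ as $Q$.

Relate $\mu$ in $\pa$ to $\nu$ in $\pa_\psi$, and conversely, if $\mu\join_{c^*}\nu$. This relates the initial distributions. By Theorem~\ref{thm:main}, a step or decomposition of $\mu$ is matched by $\nu$ within $\pa$. The two statements above transfer this response to $\pa_\psi$. In doing so they replace each distribution, and by decomposability each component, by a $c$-derivative. This does no harm, as $\join_{c^*}$ is an equivalence containing $\Rightarrow_c$.

Conversely, an $a$-step of $\nu$ in $\pa_\psi$ has target $\psi(\nu')$, where $\nu\step{a}\nu'$ in $\pa$ and $\nu'\Rightarrow_c\psi(\nu')$. So Theorem~\ref{thm:main} lets $\mu$ match it, as well as every decomposition of $\nu$. \qed
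\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
\begin{proof}
Let $d$ be the set to be computed, either $c^*$ or $c^\circ$. We maintain a set $c$ that contains $d$ and commutes with $d$. Initially, $c$ consists of all $\tau$-transitions.

A function $H\colon S\to\mathbb R$ is \emph{$c$-superharmonic} if $H(s)\ge H(\gamma)$ for all $(s,\tau,\gamma)\in c$, and \emph{$c$-harmonic} if equality always holds. For any derivation $\mu\Rightarrow_c\nu$, the difference $H(\mu)-H(\nu)$ is the weighted sum of the differences $H(s)-H(\gamma)$ over the transitions used.

A \emph{witness} is a function $H$ that is $c$-superharmonic and $d$-harmonic, but not $c$-harmonic. Given a witness, we replace $c$ by
\[
c'=\{(s,\tau,\gamma)\in c\mid H(s)=H(\gamma)\}.
\]
Then $d\subseteq c'\subsetneq c$. If $\mu\Rightarrow_{c'}\mu'$ and $\mu\Rightarrow_d\gamma$, choose $\rho$ with $\gamma\Rightarrow_c\rho$ and $\mu'\Rightarrow_d\rho$. We have $H(\gamma)=H(\mu)=H(\mu')=H(\rho)$, so $\gamma\Rightarrow_{c'}\rho$. Thus the invariant is preserved.

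For $g\colon S\to[0,\infty)$, put $V_g(s)=\sup\{g(\sigma)\mid\one{s}\Rightarrow_c\sigma\}$. By linearity and transitivity of $\Rightarrow_c$, this is a $c$-superharmonic function above $g$, and every such function dominates it. So $V_g$ is found by a linear program that minimises the sum of its values. We claim that $V_g$ is $d$-harmonic provided that
\begin{equation}\label{eq:crit}
\one{t}\Rightarrow_d\gamma\quad\text{implies}\quad V_g(\gamma)\ge g(t).
\end{equation}
Indeed, let $(s,\tau,\mu)\in d$ and $\one{s}\Rightarrow_c\sigma$. Commutation gives $\mu\Rightarrow_c\rho$ and $\sigma\Rightarrow_d\rho$. Decomposing the latter, we get $V_g(\mu)\ge V_g(\rho)\ge g(\sigma)$. Hence $V_g(\mu)\ge V_g(s)$, and the reverse inequality holds as $d\subseteq c$.

Each round performs the following tests until one of them produces a witness.

\medskip\noindent\emph{Test 1.}
For each TSCC $K$ of $c$, compute $h_K=V_g$, where $g$ is the indicator function of $K$. Since $d$-derivations cannot leave $K$, condition \eqref{eq:crit} holds. So $h_K$ is a witness unless it is $c$-harmonic. If all $h_K$ are $c$-harmonic, the retraction $\phi=\phi_c$ of Appendix~\ref{app:opt} satisfies $\phi(s)(r_K)=h_K(\phi(s))=h_K(s)$. It is then a representation map for $c$, and we construct $\pa/\phi$.

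\medskip\noindent\emph{Test 2.}
For each transition $s\step{a}\mu$, check whether $\phi(s)\step{\bar a}\phi(\mu)$ in $\pa/\phi$. This is a linear feasibility problem. If it fails, there are functions $f,y\ge0$ on the representatives with
\begin{equation}\label{eq:dual}
f(\phi(\mu))\ge y(\phi(s))+1,\qquad y(r)\ge f(\beta)\ \text{ whenever }\one{r}\step{\bar a}\beta\text{ in }\pa/\phi.
\end{equation}
To see this, suppose first that some $r\in\spt(\phi(s))$ has no $\bar a$-step. Then let $f$ and $y$ equal a large constant, except that $y(r)=0$. Otherwise, the $\bar a$-successors of $\phi(s)$ form a non-empty polytope that does not contain $\phi(\mu)$. Take a strictly separating $f$, add a constant to make it non-negative, let $y(r)$ be the maximum of $f(\beta)$ over $\one{r}\step{\bar a}\beta$, and scale both.

The second condition in \eqref{eq:dual} need only be imposed for single transitions and idling. So a solution can be found by linear programming. Define
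\[
g(t)=\max\bigl(\{0\}\cup\{f(\phi(\nu))\mid\one{t}\step{\bar a}\nu\text{ in }\pa\}\bigr),
\]
where again only single transitions and idling matter. On the TSCC of a representative $r$ we have $g\le y(r)$, so $V_g(r)\le y(r)$. Therefore
\[
V_g(s)\ge f(\phi(\mu))>y(\phi(s))\ge V_g(\phi(s)),
\]
and $V_g$ is not $c$-harmonic. To verify \eqref{eq:crit}, let $\one{t}\Rightarrow_d\gamma$ and $\one{t}\step{\bar a}\nu$. By Theorems~\ref{thm:main} and~\ref{thm:point}, $d$ is weakly confluent. So $\gamma\Rightarrow_d\gamma'\step{\bar a}\nu'$ with $\nu\join_d\nu'$, and hence
\[
V_g(\gamma)\ge g(\gamma')\ge f(\phi(\nu'))=f(\phi(\nu)).
\]
As also $V_g\ge0$, condition \eqref{eq:crit} holds and $V_g$ is a witness.

\medskip\noindent\emph{Test 3, only for $d=c^\circ$.}
If some $\phi(s)$ is not deterministic, put $H(t)=-\sum_r\phi(t)(r)^2$. This function is $c$-superharmonic by Jensen's inequality. It is $d$-harmonic because $d$ is pointwise, so that $\phi$ is constant along its edges. It is not $c$-harmonic because $H(s)>-1=H(\phi(s))$. So it is a witness.

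\medskip
Suppose that no test produces a witness. Let $\one{s}\Rightarrow_c\gamma$ and $s\step{a}\mu$. Then $\gamma\Rightarrow_c\phi(s)$. A representative can reach any given state of its TSCC with probability $1$. So the step found in Test~2 can be carried out in $\pa$ as $\phi(s)\Rightarrow_c\step{\bar a}\nu$, with $\phi(\nu)=\phi(\mu)$ and hence $\mu\join_c\nu$. Thus $c$ is weakly confluent. If Test~3 was passed as well, then $\phi$ is deterministic and therefore constant along edges, so $c$ is pointwise. In both cases $c\subseteq d$, and so $c=d$.

There are at most $|\Delta|+1$ rounds. Each solves polynomially many linear programs, and only the set $c$ is passed on to the next round. Within a round, the programs for $h_K$, for $(f,y)$ and for $V_g$ depend on each other to depth three. So all numbers have polynomial length, and the total time is polynomial. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:np}}
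\begin{proof}
For membership in NP, guess the set. Both definitions can then be checked by graph reachability and by comparing the masses of classes.

For hardness we use satisfiability of CNF formulas in which each clause has only positive or only negative literals. This is NP-hard: in an arbitrary CNF formula, replace $\neg x$ by a new variable $x'$ and add the clauses $x\vee x'$ and $\neg x\vee\neg x'$.

Take the PA of Example~\ref{ex:choice} with one copy of the state $x$ for each variable. Add states $u,v$ and the transition $e=(u,\tau,\one{v})$. For each clause $j$, take a new observable action $a_j$. Add $u\step{a_j}\one{T}$ if the clause is positive and $u\step{a_j}\one{F}$ if it is negative. Also add $v\step{a_j}\one{x}$ for each variable $x$ of the clause.

Suppose the formula has a satisfying assignment. Let $c$ consist of $e$, the transitions of $T'$ and $F'$, and the transition from each variable to its truth value. Then $J$ is an equivalence with three classes: $\{u,v\}$; the states $T,T'$ with the true variables; and the states $F,F'$ with the false variables. Non-empty $c$-paths have length $1$, and the transition on such a path is matched by idling. The other transition of a variable is matched by the probabilistic transition of its truth value. The $a_j$-transition of $u$ is matched by the transition from $v$ to a variable that satisfies clause $j$. So $c$ is D-confluent, and hence weakly D-confluent.

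Conversely, let $e$ belong to a weakly D-confluent set. The states $T$ and $F$ have no deterministic transitions, so they lie in different classes of $J$. Make $x$ true exactly if $x\mathrel JT$. Since $v$ has no $\tau$-transitions, it must match each $a_j$-transition of $u$ directly. So each positive clause has a variable in the class of $T$, and each negative clause has one in the class of $F$. The assignment therefore satisfies the formula. \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:symb}}
\begin{proof}
Let $c$ be the set of transitions generated by $i$. Let $g\step{\tau}\gamma$ and $g\step{a}\mu$ be generated by $(i,d_i)$ and $(j,d_j)$, respectively. If these pairs coincide, then $a=\tau$ and $\mu=\gamma$, so $\gamma$ can idle. Otherwise, applying $(j,d_j)$ in every state of $\spt(\gamma)$ gives an $a$-step to
\[
\nu=\sum_{e_i,e_j}f_i(g,e_i)\,f_j(g',e_j)\,\one{n_j(g',e_j)}.
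\]
Applying $(i,d_i)$ in every state of $\spt(\mu)$ gives a $c$-step to
\[
\sum_{e_i,e_j}f_j(g,e_j)\,f_i(g'',e_i)\,\one{n_i(g'',e_i)}.
\]
By hypothesis the two sums agree term by term, so $\mu\Rightarrow_c\nu$. \qed
\end{proof}

\end{document}
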